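\documentclass[a4paper,onecolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{braket}
\usepackage{tikz}
\usetikzlibrary{quantikz2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NTof}{N_{\mathrm{Tof}}}
\newcommand{\Dp}{D_{\mathrm{p}}}
\newcommand{\Zr}{\mathbb{Z}[\sqrt2]}

\begin{document}
\title{Single-Incrementer Block Encodings of Discrete Laplacians and Their Optimal Toffoli Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum algorithm for a differential equation may call a block encoding of the discrete Laplacian many times, so the non-Clifford cost of that circuit matters. Existing circuits for mixed boundary conditions pay separately for shifting the grid index and for detecting the boundary. In this work, we show that one incrementer per axis does both jobs. Periodic, Dirichlet, Neumann and Robin conditions differ only in a two-qubit gate triggered by its overflow. For $2^n$ grid points in $D$ dimensions, we obtain an exact block encoding with sub-normalization one, $2+\lceil\log_2D\rceil$ ancillas and at most $n+D-2$ Toffoli gates, together with four $T$ gates and $O(D)$ rotations that carry the grid weights and Robin coefficients. We then prove lower bounds that allow unlimited workspace, measurements and feed-forward. In one dimension, our periodic, Neumann and Dirichlet circuits cost $n-1$, $n$ and $n+1$ Toffoli equivalents, and these values are exactly optimal among exact encodings with two ancillas. Each further ancilla can save at most one Toffoli gate. In two dimensions with equal spacings, the corresponding bound is met to within two gates. In every fixed dimension, our cost is asymptotically within $8.5\%$ of the optimum at bounded sub-normalization, even against approximate encodings with any number of ancillas.
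\end{abstract}

\maketitle

\section{Introduction}

Finite-difference Laplacians are basic inputs to quantum algorithms for the Poisson, heat, wave and Schr\"odinger equations. Algorithms based on qubitization~\cite{LowChuang} or the quantum singular value transformation~\cite{Gilyen} read a matrix $A$ through a block encoding, that is, a unitary of the form
\begin{equation}
U=\begin{pmatrix}A/\alpha&*\\ *&*\end{pmatrix}.
\end{equation}
The sub-normalization $\alpha$ governs how often $U$ is called. On a fault-tolerant machine, the price of each call is usually measured by its Toffoli and $T$ gates.

Generic methods such as FABLE~\cite{FABLE} make no use of the stencil, and a number of circuits have been designed specifically for it. Camps \textit{et al.}~\cite{Camps} and S\"underhauf \textit{et al.}~\cite{Sunderhauf} treat banded and otherwise structured matrices. Kharazi \textit{et al.}~\cite{Kharazi} encode boundary value problems by linear combinations of unitaries (LCU)~\cite{ChildsWiebe}. Ty \textit{et al.}~\cite{Ty} split the matrix into block-diagonal pieces and reach a depth doubly logarithmic in its size. Both that work and Guseynov \textit{et al.}~\cite{Guseynov} cover Robin conditions. Sturm and Schillo~\cite{Sturm} attain $\alpha=1$ for the scaled periodic Laplacian when the dimension $D$ is a power of two.

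The closest work is that of Boutot and Dsouza~\cite{BD}, who allow each axis its own grid and its own periodic, Dirichlet or Neumann condition. For $N=2^n$ grid points, their encoding is exact, has $\alpha=1$, and uses $3+\lceil\log_2D\rceil$ ancillas and $O(n\log D)$ $T$ gates. Each axis requires two controlled shifts and up to four boundary comparators, which comes to $14n+4$ Toffoli gates, or $98n+28$ $T$ gates, in the one-dimensional Neumann case. Later work reuses these circuits~\cite{DsouzaVQLS}, or combines shifts with boundary reflections~\cite{MaTang} or with conjunction ladders and controlled swaps~\cite{PoissonToffoli}.

Less is known about how far such counts can fall. Lower bounds that are tight up to constant factors exist for worst-case sparse matrices~\cite{LiSparse} and, for circuits without measurements, for two families of Hamiltonians~\cite{MaJovenLiu}. Beverland \textit{et al.}~\cite{Beverland} obtain sharp constants for multi-controlled gates, provided that measurement outcomes have probability one half. We know of no earlier result that determines the leading constant for a Laplacian.

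In this work, we reduce the cost to one Toffoli gate per system qubit and show that little or nothing more can be gained. Our contributions are the following.
\begin{enumerate}
\item We give an exact block encoding with $\alpha=1$ that uses one incrementer per axis and no boundary comparator. It covers the operators of~\cite{BD} with one ancilla fewer, and it also allows a separate Robin condition at each end of each axis. It needs at most $n+D-2$ Toffoli gates (Theorems~\ref{thm:1D}--\ref{thm:count}).
\item We prove that the one-dimensional periodic, Neumann and Dirichlet circuits exactly minimize the sum of the non-Clifford cost and the ancilla count, over all exact encodings with any $\alpha$. For equal spacings in two dimensions, our circuits are within two of the minimum (Theorem~\ref{thm:exact}).
\item We prove that in any dimension, with any number of ancillas and a small constant error, a block encoding costs at least $0.921\,(n-D-2-\log_2\alpha)$ Toffoli equivalents (Theorem~\ref{thm:robust}).
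\end{enumerate}

Section~\ref{sec:prelim} defines the operators and the cost model. Section~\ref{sec:construction} gives the circuits, first in one dimension and then in general. Section~\ref{sec:resources} counts their gates, proves the lower bounds and compares with earlier circuits. Section~\ref{sec:conclusion} describes what remains open. All results are analytical.

\section{Discrete Laplacians, Block Encodings and Circuit Costs}
\label{sec:prelim}

\subsection{Finite-Difference Operators with General Boundary Rows}

Consider first one axis with $N=2^n$ points, spacing $h$ and end points $e_0=0$, $e_1=N-1$. The three-point Laplacian is $K/h^2$, where
\begin{equation}
K=-2I+\sum_{j=0}^{N-2}\bigl(\ket{j}\!\bra{j+1}+\ket{j+1}\!\bra{j}\bigr)+\widehat\beta,
\qquad
\widehat\beta=\sum_{s,s'\in\{0,1\}}\beta_{s's}\ket{e_{s'}}\!\bra{e_s}.
\label{eq:K}
\end{equation}
The $2\times2$ matrix $\beta$ records the boundary condition:
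\[
\text{periodic: }\beta=X,\qquad
\text{Dirichlet: }\beta=0,\qquad
\text{Neumann: }\beta=I,\qquad
\text{Robin: }\beta=\operatorname{diag}(r_0,r_1),
\]
with $r_0,r_1\in[-1,1]$. The first three choices give the matrices of~\cite{BD}. The last comes from the ghost values $v_{-1}=r_0v_0$ and $v_N=r_1v_{N-1}$. For example, discretizing $-v'(0)+\kappa v(0)=0$ with $\kappa\ge0$ as $(v_{-1}-v_0)/h+\kappa v_{-1}=0$ gives $r_0=1/(1+\kappa h)$.

In $D$ dimensions, axis $d$ has $N_d=2^{n_d}$ points, spacing $h_d$ and boundary matrix $\beta_d$. We assume $n_d\ge3$ throughout. We write $n=\sum_dn_d$ and $N=2^n$, and let $\Dp$ be the number of periodic axes. With $K_d$ the matrix~\eqref{eq:K} of axis $d$, extended by the identity on the other axes, the scaled Laplacian of~\cite{BD} is
\begin{equation}
\Lt=\frac14\sum_{d=0}^{D-1}\omega_dK_d,
\qquad
\omega_d=\frac{h_d^{-2}}{\sum_ih_i^{-2}} .
\label{eq:L}
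\end{equation}
Its spectral norm satisfies
\begin{equation}
7/8\le\|\Lt\|\le1 .
\label{eq:norm}
\end{equation}
The upper bound holds because each $K_d$ is symmetric with absolute row sums at most $4$. For the lower bound, the unit vector $v_j=(-1)^j/\sqrt{N_d}$ gives $-\bra vK_d\ket v\ge4-4/N_d\ge7/2$, and we take the tensor product of these vectors.

\subsection{Block Encodings and Their Cost}
\label{sec:model}

A unitary $U$ on $m$ ancillas and $n$ system qubits is an \emph{$(\alpha,m,\varepsilon)$-block encoding} of $A$ if
\[
\|A-\alpha B\|\le\varepsilon,
\qquad
B=(\bra{0^m}\otimes I)\,U\,(\ket{0^m}\otimes I).
\]
It is \emph{exact} if $\varepsilon=0$. As in~\cite{BD}, the number $m$ counts the qubits that are postselected. Qubits that are used to compile $U$ and are then released are called \emph{work qubits}.

An \emph{adaptive circuit} is a finite procedure made of Clifford gates, $T$ gates, Toffoli gates and single-qubit $Z$ measurements, in which each operation may depend on earlier outcomes. It may use any number of work qubits initialized to $\ket0$. A \emph{branch} is a complete sequence of outcomes that can occur. The circuit \emph{implements} $U$ if every branch applies a scalar multiple of $U$ and leaves the work qubits in a computational basis state determined by the branch. Unitary circuits with clean workspace are a special case.

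If a branch contains $\NTof$ Toffoli gates and $N_T$ $T$ gates, the \emph{cost} of the circuit in Toffoli equivalents is
\begin{equation}
C=\max_{\text{branches}}\bigl(\NTof+\tfrac12N_T\bigr).
\end{equation}
The factor $\frac12$ reflects the catalyzed conversion of one Toffoli resource state into two $T$ states~\cite{GidneyFowler}. For a circuit without $T$ gates, $C$ is the Toffoli count.

Our circuits use the \emph{temporary AND} of~\cite{Jones,Gidney}. It writes the product of two bits into a fresh work qubit with one Toffoli gate, or alternatively with four $T$ gates. As long as the inputs are unchanged, the result can be erased at no cost: measure it in the $X$ basis and, on outcome $-1$, apply $CZ$ to the inputs.

\section{Single-Incrementer Block Encoding of Multi-Dimensional Laplacians}
\label{sec:construction}

We first give one circuit for all boundary conditions on a single axis, and then combine the axes. Several ingredients are known. Splitting the stencil into block-diagonal pieces appears in~\cite{Ty}. Using the overflow of an adder to delete unwanted entries appears in~\cite{Sunderhauf}. Turning an increment into a decrement by complementing bits is standard. Here they are arranged so that a single carry chain performs both shifts and treats both boundaries.

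\subsection{The one-dimensional circuit}

\subsubsection{General boundary conditions}

Sort the edges $\{j,j+1\}$ by the parity of $j$. This gives
\begin{equation}
K=-2I+E+O+\widehat\beta,
\qquad
O=\sum_{\substack{j\text{ odd}\\ j\le N-3}}\bigl(\ket j\!\bra{j+1}+\ket{j+1}\!\bra j\bigr),
\label{eq:split}
\end{equation}
where $E\ket j=\ket{j\oplus1}$ is an $X$ gate on the lowest bit.

Call the lowest bit $s$ and the register of the other $n-1$ bits $y$, and put $M=N/2$. The \emph{fold} $F$ complements $y$ when $s=0$. It is a Clifford circuit with $F^2=I$, and
\begin{equation}
F\ket{y,1}=\ket{2y+1},\qquad F\ket{y,0}=\ket{N-2-2y},
\label{eq:fold}
\end{equation}
where the kets on the right are labeled by the grid index. In particular $F\ket{e_s}=\ket{M-1,s}$. Both end points are thus sent to the value of $y$ at which an increment overflows.

For a two-qubit unitary $G$ acting on $s$ and an ancilla $\ell_1$, define the \emph{incrementer with overflow gate $G$} by
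\begin{equation}
W_G=\sum_{y=0}^{M-2}\ket{y+1}\!\bra y\otimes I+\ket0\!\bra{M-1}\otimes G .
\end{equation}
We choose $G$ so that, as an operator on $s$,
\begin{equation}
\bra1_{\ell_1}G\ket1_{\ell_1}=X\beta .
\label{eq:G}
\end{equation}
The following choices satisfy this condition:
\begin{align*}
\text{periodic:}\quad&G=I,&
\text{Dirichlet:}\quad&G=X_{\ell_1},\\
\text{Neumann:}\quad&G=X_s,&
\text{Robin:}\quad&G=\sum_{s\in\{0,1\}}\ket{1-s}\!\bra s\otimes R_y(2\arccos r_s).
\end{align*}
Here $R_y(\theta)=e^{-i\theta Y/2}$ acts on $\ell_1$, and $\bra1R_y(\theta)\ket1=\cos(\theta/2)$.

Add a second ancilla $\ell_0$. Let $U_\ell$ be a Hadamard gate on $\ell_1$, followed by a Hadamard gate on $\ell_0$ controlled by $\ell_1$. In the ordering $\ket{\ell_1\ell_0}$,
\begin{equation}
U_\ell\ket{00}=\ket\chi=\tfrac1{\sqrt2}\ket{00}+\tfrac12\ket{10}+\tfrac12\ket{11}.
\end{equation}
The state $\ket{01}$ is left empty. It will receive the amplitude that must be discarded at a boundary, so no deletion qubit is needed. Writing $\Lambda_c(A)$ for $A$ controlled on $c=1$, set
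\begin{equation}
V=(-Z_{\ell_1})\;\Lambda_{\ell_1}(E)\;F\;\Lambda_{\ell_0}(W_G)\;F .
\label{eq:V}
\end{equation}

\begin{theorem}[Block encoding of the 1D Laplacian]
\label{thm:1D}
If $G$ satisfies~\eqref{eq:G}, then the unitary $U=U_\ell^\dagger VU_\ell$ of Fig.~\ref{fig:1D} is a $(1,2,0)$-block encoding of $\Lt=K/4$.
\end{theorem}

\begin{figure}[h]
\centering
\begin{quantikz}
\lstick{$\ket{y}$} & \qwbundle{n-1} & \gate{X^{\otimes(n-1)}} & \gate[3]{W_G} & \gate{X^{\otimes(n-1)}} & & & & \\
\lstick{$\ket{s}$} & & \ctrl[open]{-1} & & \ctrl[open]{-1} & \targ{} & & & \\
\lstick{$\ket{\ell_1}$} & \gate[2]{U_\ell} & & & & \ctrl{-1} & \gate{-Z} & \gate[2]{U_\ell^\dagger} & \meter{}\\
\lstick{$\ket{\ell_0}$} & & & \ctrl{-1} & & & & & \meter{}
\end{quantikz}
\caption{The one-dimensional circuit. The boundary condition enters only through the overflow gate $G$.}
\label{fig:1D}
\end{figure}

\begin{proof}
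The operator $V$ preserves $\ell_0$, and when $\ell_0=0$ it also preserves $\ell_1$. It therefore has no matrix elements between different components of $\ket\chi$. When $\ell_0=0$ the two folds cancel, so $\bra{00}V\ket{00}=-I$ and $\bra{10}V\ket{10}=E$. Hence
\begin{equation}
\bra\chi V\ket\chi=-\tfrac12I+\tfrac14E+\tfrac14R,
\label{eq:block}
\end{equation}
where, by~\eqref{eq:G},
\[
R=\bra{11}V\ket{11}=EF\Bigl(\sum_{y=0}^{M-2}\ket{y+1}\!\bra y\otimes I+\ket0\!\bra{M-1}\otimes X\beta\Bigr)F .
\]
We evaluate $R\ket j$ using~\eqref{eq:fold}.

\medskip\noindent\textbf{Case $j$ odd, $j\ne N-1$:}
There is no overflow. Folding, incrementing and unfolding gives $j+2$, which is odd, and $E$ sends it to $j+1$.

\medskip\noindent\textbf{Case $j$ even, $j\neq0$:}
Again there is no overflow. The same three steps give $j-2$, which is even, and $E$ sends it to $j-1$.

\medskip\noindent\textbf{Case $j=e_s$:}
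The fold gives $\ket{M-1,s}$, which the bracket maps to $\sum_{s'}\beta_{s's}\ket{0,1-s'}$. We have $EF\ket{0,1}=\ket0$ and $EF\ket{0,0}=\ket{N-1}$, that is, $EF\ket{0,1-s'}=\ket{e_{s'}}$. Thus $R\ket{e_s}=\widehat\beta\ket{e_s}$.

\medskip
The three cases show that $R=O+\widehat\beta$. By~\eqref{eq:split}, the right-hand side of~\eqref{eq:block} is $K/4$.
\end{proof}

\subsubsection{Periodic and Neumann boundary conditions}

For these two conditions nothing is discarded, and the controlled Hadamard gates can be avoided.

\begin{theorem}[A variant without $T$ gates]
\label{thm:variant}
Let $G=I$ or $G=X_s$. In the circuit of Theorem~\ref{thm:1D}, replace $U_\ell$ by $H\otimes H$ and control $W_G$ on $\ell_0\wedge\ell_1$. The result is a $(1,2,0)$-block encoding of the periodic or Neumann operator $K/4$, respectively.
\end{theorem}

\begin{proof}
Since $G$ does not act on $\ell_1$, both ancilla bits are preserved. The values $00$, $01$, $10$, $11$ select $-I$, $-I$, $E$ and $R=O+\widehat\beta$, each with weight $\frac14$.
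\end{proof}

\subsection{The $D$-dimensional circuit}

Following~\cite{Sturm,BD}, we choose the axis with a register $k$ of $\lceil\log_2D\rceil$ qubits, prepared as $U_\omega\ket0=\sum_d\sqrt{\omega_d}\ket d$. The ancillas $\ell_0,\ell_1$ are shared by all axes. Let $E_d$ and $W_{G_d}$ act on axis $d$, with $G_d$ satisfying~\eqref{eq:G} for $\beta_d$. Let $F_{\mathrm{all}}$ fold every axis, without any control. Define
\begin{equation}
V^{(D)}=(-Z_{\ell_1})\Bigl[\prod_d\Lambda_{\ell_1\wedge(k=d)}(E_d)\Bigr]F_{\mathrm{all}}\Bigl[\prod_d\Lambda_{\ell_0\wedge(k=d)}(W_{G_d})\Bigr]F_{\mathrm{all}} .
\label{eq:VD}
\end{equation}
On the unused values $k\ge D$, any unitary action that preserves $k$ is allowed.

\begin{theorem}[Block encoding of the $D$-dimensional Laplacian]
\label{thm:DD}
For any grid sizes and spacings, and any choice of periodic, Dirichlet, Neumann or Robin conditions on the axes,
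\[
U^{(D)}=(U_\omega\otimes U_\ell)^\dagger\,V^{(D)}\,(U_\omega\otimes U_\ell)
\]
is a $(1,2+\lceil\log_2D\rceil,0)$-block encoding of $\Lt$.
\end{theorem}

\begin{proof}
The operator $V^{(D)}$ preserves $k$. For $k=d$ the folds on the other axes cancel, leaving the operator $V_d$ of~\eqref{eq:V} on axis $d$. By Theorem~\ref{thm:1D}, the encoded block is $\sum_d\omega_d\bra\chi V_d\ket\chi=\sum_d\omega_dK_d/4=\Lt$.
\end{proof}

\noindent\textbf{Remark (Success probability):}
On a normalized input $\ket v$, postselection succeeds with probability $\|\Lt\ket v\|^2$, exactly as in~\cite{BD}. The savings below therefore do not increase the number of calls.

\section{Resource Estimates, Lower Bounds and Comparisons}
\label{sec:resources}

\subsection{Gate counts}

\begin{theorem}[Cost of the construction]
\label{thm:count}
The unitary $U^{(D)}$ can be implemented with
\[
\NTof=n+D-2-\Dp,\qquad N_T=4,
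\]
one use each of $U_\omega$ and $U_\omega^\dagger$, four $R_y$ rotations per Robin axis, and at most $\max_dn_d-1+\lceil\log_2D\rceil$ work qubits. Every Toffoli gate is a temporary AND. For $D=1$, there are $(1,2,0)$-block encodings with
\begin{equation}
C=n-1\ \ (\text{periodic}),\qquad C=n\ \ (\text{Neumann}),\qquad C=n+1\ \ (\text{Dirichlet}).
\label{eq:1Dcost}
\end{equation}
\end{theorem}

\begin{proof}
We implement $\Lambda_{c_0}(W_{G_d})$ with the carry chain of~\cite{Gidney}. Let $y_0,\dots,y_{n_d-2}$ be the bits of $y$, lowest first.
\begin{enumerate}
\item For $i=0,\dots,n_d-2$, compute $c_{i+1}=c_i\wedge y_i$ with a temporary AND.
\item Apply $G_d$ controlled on $c_{n_d-1}$. This bit is $1$ exactly when $c_0=1$ and $y$ is all ones.
\item For $i=n_d-2,\dots,0$, erase $c_{i+1}$ and then apply a CNOT from $c_i$ to $y_i$.
\end{enumerate}
The erasures are valid because $G_d$ touches no input of an AND, and $y_i$ changes only after $c_{i+1}$ is gone. This takes $n_d-1$ Toffoli gates. On a periodic axis the last carry is not needed, which saves one.

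Step 2 is a CNOT for Dirichlet and Neumann conditions. For Robin conditions it is a $y$-rotation whose angle depends on the two bits $c_{n_d-1}$ and $s$, followed by a CNOT. Such a rotation takes four $R_y$ gates and four CNOTs~\cite{Mottonen}.

The controls in each bracket of~\eqref{eq:VD} are produced by unary iteration~\cite{Babbush}. Traverse the binary tree of the values $0,\dots,D-1$, with $\ell_0$ or $\ell_1$ as the flag at the root. At a node with flag $f$ and two children, one temporary AND gives the flag $f\wedge k_i$ of one child, and a CNOT from $f$ turns it into the flag of the other. A node with one child passes its flag on. There are $D-1$ nodes with two children, and at most $\lceil\log_2D\rceil$ flags are stored at once. Neither bracket changes $k$ or its own root flag, so all flags can be erased.

The total is $\sum_d(n_d-1)-\Dp+2(D-1)=n+D-2-\Dp$ Toffoli gates. A controlled Hadamard gate equals $R_y(\pi/4)\,CZ\,R_y(-\pi/4)$, with the rotations on the target, and so costs two $T$ gates. It occurs twice. All remaining gates are Clifford.

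For $D=1$ there is no $U_\omega$, and the Dirichlet cost is $(n-1)+4/2=n+1$. The circuit of Theorem~\ref{thm:variant} has no $T$ gates and one more temporary AND, for $c_0=\ell_0\wedge\ell_1$. This gives the other two values.
\end{proof}

Over Clifford+$T$ alone, the count is $4(n+D-1-\Dp)$ $T$ gates apart from the rotations. For a single Dirichlet or Neumann axis this is $4n$.

When the spacings are equal and $D$ is a power of two, $U_\omega$ consists of Hadamard gates. In general it needs fewer than $2D$ rotations~\cite{Mottonen}. Approximating all $O(D)$ rotations as in~\cite{RossSelinger} gives, for every operator~\eqref{eq:L}, a $(1,2+\lceil\log_2D\rceil,\varepsilon)$-block encoding with
\begin{equation}
C\le n+O\bigl(D\log(D/\varepsilon)\bigr),\qquad 0<\varepsilon\le\tfrac12 .
\label{eq:upper}
\end{equation}

\noindent\textbf{Remark (Workspace and depth):}
For periodic, Neumann and Dirichlet conditions, $\Lambda_{c_0}(W_G)$ is an ordinary incrementer followed by $X$ on $c_0$. Its lowest bit is $c_0$, followed by $y$. The Neumann case adds $s$ as the highest bit, and the Dirichlet case adds $\ell_1$. Any incrementer can therefore be substituted. That of Khattar and Gidney~\cite{KhattarGidney} uses $3q$ Toffoli gates and $\log_2^*q$ work qubits on $q$ bits, and gives $3n+O(D)$ Toffoli gates in total. That of Vandaele~\cite{Vandaele} uses $O(q)$ gates, depth $O(\log q)$ and one borrowed qubit. Since $s$ or $\ell_1$ is idle during the increment, it lets the circuit of Fig.~\ref{fig:1D} run in depth $O(\log n)$ on $n+2$ qubits in all, without intermediate measurements.

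\subsection{Lower bounds for exact encodings in one and two dimensions}

Both of our lower bounds concern the state
\begin{equation}
\ket\Psi=(U\otimes I)\ket{0^m}\ket\Phi,
\qquad
\ket\Phi=\frac1{\sqrt N}\sum_j\ket j\ket j ,
\label{eq:choi}
\end{equation}
where the second half of $\ket\Phi$ is a reference register. An adaptive circuit for $U$ \emph{prepares} $\ket\Psi$ in the following sense. It starts from a stabilizer state, and every branch ends in $\ket\Psi$ times a basis state of the work qubits. Because every branch must succeed, we are free to follow whichever outcome suits the argument.

The first bound tracks denominators of Pauli expectation values. This idea underlies the dyadic monotone of Beverland \textit{et al.}~\cite[Section~6]{Beverland}, and the Barnes--Wall norm of Kalra and Sinha~\cite{KalraSinha} is a related arithmetic measure. Those quantities are shown to be monotone under unbiased measurements. Choosing the branch lets us allow arbitrary probabilities.

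Let $x\mapsto x^\bullet$ be the automorphism of $\mathbb Q(i,\sqrt2)$ that fixes $i$ and negates $\sqrt2$, familiar from gate synthesis~\cite{RossSelinger}. For $x\in\mathbb Q(\sqrt2)$ put $\mathcal N(x)=|xx^\bullet|$. This function is multiplicative, and it is a positive integer on nonzero elements of $\Zr$. Call a nonzero $\delta\in\Zr$ a \emph{denominator} of a pure state if $\delta\langle P\rangle\in\Zr$ for every Hermitian Pauli operator $P$.

If a pure state has a denominator, its density matrix $\rho$ has entries in $\mathbb Q(i,\sqrt2)$. The automorphism commutes with complex conjugation, so the entrywise image $\rho^\bullet$ is Hermitian, idempotent and of trace one. Thus $\rho^\bullet$ is again a pure state.

\begin{lemma}[Growth of denominators]
\label{lem:den}
If an adaptive circuit of cost $C$ prepares $\ket\Psi$, then $\ket\Psi$ has a denominator $\delta$ with $\mathcal N(\delta)\le4^C$.
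\end{lemma}

\begin{proof}
The initial stabilizer state has denominator $1$. We update a denominator $\delta$ along one branch.

\medskip\noindent\textbf{Clifford and $T$ gates:}
A Clifford gate permutes the Pauli operators up to sign, so $\delta$ is unchanged. The operator $T^\dagger PT$ is either $P$ or a sum of two signed Hermitian Pauli operators divided by $\sqrt2$. Hence $\sqrt2\,\delta$ is a denominator after a $T$ gate, and $\mathcal N$ doubles.

\medskip\noindent\textbf{Toffoli gates:}
Up to Clifford gates this is $CCZ$. Conjugation by $CCZ$ multiplies $P$ by a diagonal operator $(-1)^{g(x)}$, where $g$ is a finite difference of $x_1x_2x_3$ and so has degree at most two. A polynomial of degree at most two in three bits has even weight. The coefficients $\frac18\sum_x(-1)^{g(x)+b\cdot x}$ of the diagonal operator in the basis $Z^b$ therefore lie in $\frac12\mathbb Z$. It follows that the conjugate of $P$ has coefficients in $\frac12\mathbb Z[i]$ in the Hermitian Pauli basis, and they are real because it is Hermitian. Hence $2\delta$ is a denominator, and $\mathcal N$ is multiplied by four.

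\medskip\noindent\textbf{Measurements:}
Let $z=\langle Z\rangle$ for the measured qubit. If $z=\pm1$, the state does not change. Otherwise both outcomes can occur. After outcome $\pm$, the expectation of $P$ is zero if $P$ anticommutes with $Z$, and is
\[
\frac{\langle P\rangle\pm\langle PZ\rangle}{1\pm z}
\]
if it commutes. So $\delta_\pm=\delta\pm\delta z$, which is a nonzero element of $\Zr$, is a denominator of the new state. The number $z^\bullet$ is the expectation of $Z$ in the state $\rho^\bullet$, so $|z^\bullet|\le1$. Consequently
\[
\mathcal N(\delta_+)\,\mathcal N(\delta_-)=\mathcal N(\delta)^2\,(1-z^2)\bigl(1-(z^\bullet)^2\bigr)\le\mathcal N(\delta)^2 .
\]
We follow an outcome with $\mathcal N(\delta_\pm)\le\mathcal N(\delta)$.

\medskip
At the end of this branch, $\mathcal N(\delta)\le4^{\NTof}2^{N_T}\le4^C$. The Pauli expectations of $\ket\Psi$ are among those of the final state.
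\end{proof}

As a first application, consider the reflection $I-2\ket{0^m}\!\bra{0^m}$ with $m\ge2$. Applied to $\ket+^{\otimes m}$, it gives a state with $\langle X_1\rangle=1-2^{2-m}$. Any denominator then satisfies $2^{2-m}\delta\in\Zr$, so $C\ge m-2$. A chain of $m-2$ temporary ANDs and one $CZ$ attains this value. This extends the bound of~\cite{Beverland} for multi-controlled $Z$ gates to all adaptive circuits in our sense.

Qubitization follows each call to $U$ by this reflection, so the two together cost $C+m-2$. This makes $C+m$ the natural quantity to minimize.

\begin{theorem}[Optimal cost of exact encodings]
\label{thm:exact}
Suppose an adaptive circuit of cost $C$ implements an $(\alpha,m,0)$-block encoding of $\Lt$, for any $\alpha>0$ and any $m$.
\begin{enumerate}
\item[(a)] If $D=1$, then
\[
C+m\ge
\begin{cases}
n+1&\text{for periodic conditions},\\
n+2&\text{for Neumann conditions},\\
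n+3&\text{for Dirichlet conditions}.
\end{cases}
\]
The circuits of Theorem~\ref{thm:count} attain equality in all three cases, with $\alpha=1$ and $m=2$.
\item[(b)] If $D=2$, $h_0=h_1$, and each axis is periodic, Dirichlet or Neumann, then $C+m\ge n+3-\Dp$. The circuit of Theorem~\ref{thm:count} has $C+m=n+5-\Dp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\delta$ be the denominator of the state~\eqref{eq:choi} given by Lemma~\ref{lem:den}, and put $\lambda=\alpha^{-2}$. For a Hermitian Pauli operator $Q$ on the system, let $\tau(Q)=\tr(Q\Lt^2)/N$. Since $\ket{0^m}\!\bra{0^m}=2^{-m}\sum_bZ^b$ and $B=\Lt/\alpha$,
\begin{equation}
2^m\lambda\,\tau(Q)=\sum_{b\in\{0,1\}^m}\bra\Psi Z^b\otimes Q\otimes I\ket\Psi\ \in\ \delta^{-1}\Zr .
\label{eq:tau}
\end{equation}
The matrix $\Lt$ is rational, so the choice $Q=I$ shows that $\lambda\in\mathbb Q(\sqrt2)$.

We next bound $\mathcal N(\lambda)$. For $\rho=\ket\Psi\!\bra\Psi$, the reduced state of the reference register is $I/N$. The part of it that comes from ancilla value $0^m$ is $\lambda\Lt^2/N$. Positivity of $\rho$ gives $0\preceq\lambda\Lt^2\preceq I$. For the state $\rho^\bullet$ the same two matrices are $I/N$ and $\lambda^\bullet\Lt^2/N$, so also $0\preceq\lambda^\bullet\Lt^2\preceq I$. By~\eqref{eq:norm},
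\[
\mathcal N(\lambda)\le(8/7)^4<2 .
\]

Suppose now that $2^{-u}$, with $u$ an integer, is an integer combination of values $\tau(Q)$. By~\eqref{eq:tau}, $2^{m-u}\lambda\delta$ is a nonzero element of $\Zr$. Therefore
\[
1\le4^{m-u}\mathcal N(\lambda)\mathcal N(\delta)<2\cdot4^{C+m-u}.
\]
Since $2C$ is an integer, this forces $C+m\ge u$. It remains to find $u$ in each case.

\medskip\noindent\textbf{Case $D=1$:}
Let $Q$ flip every bit except the lowest. It sends an even $j$ to $j'=N-2-j$ and an odd $j$ to $j'=N-j$. The points $j$ and $j'$ are distinct and have the same parity. As $N\ge8$, the entry $(K^2)_{jj'}$ is $1$ if they are at distance two on the grid, and $0$ otherwise. Without wrap-around, distance two occurs exactly for
\[
j\in\{N/2-2,\ N/2-1,\ N/2,\ N/2+1\}.
\]
With wrap-around it also occurs for $j\in\{N-2,N-1,0,1\}$.

Thus $\tau(Q)=8/(16N)=2^{-(n+1)}$ in the periodic case, and $\tau(Q)=4/(16N)=2^{-(n+2)}$ in the Neumann and Dirichlet cases. For Dirichlet conditions we also have $\tr K^2=4N+2(N-1)$, and so
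\[
\frac{3N}2\,\tau(Q)-\tau(I)=\frac{6N-(6N-2)}{16N}=2^{-(n+3)} .
\]

\medskip\noindent\textbf{Case $D=2$:}
Let $J$ flip all bits of one axis, so that $J\ket j=\ket{N_d-1-j}$, and take $Q=J\otimes J$. Here $\Lt=(K_0+K_1)/8$. Since $\tr J=0$, only the cross term of $\Lt^2$ contributes, and with traces taken on single axes,
\[
\tau(Q)=\frac{2\tr(JK_0)\tr(JK_1)}{64N}.
\]
The trace $\tr(JK_d)$ is the sum of the antidiagonal of $K_d$. The middle edge contributes $2$, and a wrap-around edge contributes another $2$. Hence $\tau(Q)=2^{-(n+3-\Dp)}$.

\medskip
Equality in (a) follows from~\eqref{eq:1Dcost}. In (b), $U_\omega$ is a Hadamard gate, so our circuit has $C=n-\Dp+2$ and $m=3$.
\end{proof}

\subsection{Lower bounds for approximate encodings in any dimension}

Theorem~\ref{thm:exact} needs exactness, and it weakens as $m$ grows. Our second bound has neither limitation. It combines two known measures of non-stabilizerness.

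For a $q$-qubit pure state $\phi$, let $\mathcal S(\phi)$ be the group of Pauli operators that fix it. The \emph{stabilizer nullity} and the \emph{stabilizer fidelity} are
\[
\nu(\phi)=q-\log_2|\mathcal S(\phi)|,
\qquad
\mathcal F(\phi)=\max_{\sigma\text{ stabilizer state}}|\langle\sigma|\phi\rangle|^2 .
\]
Both are invariant under Clifford gates, and clearly $\mathcal F(\phi\otimes\phi')\ge\mathcal F(\phi)\mathcal F(\phi')$. Write $\ket T=T\ket+$ and $\ket{CCZ}=CCZ\ket+^{\otimes3}$. We use the following published facts.
\begin{itemize}
\item The nullity is additive under tensor products, and no outcome of a Pauli measurement increases it. Its values on $\ket T$ and $\ket{CCZ}$ are $1$ and $3$~\cite{Beverland}.
\item The fidelity is multiplicative over any tensor product whose factors have at most three qubits each. Its values on $\ket T$ and $\ket{CCZ}$ are $\cos^2(\pi/8)$ and $9/16$~\cite{Bravyi}.
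\item A $T$ or Toffoli gate can be applied deterministically by Clifford gates, measurements and feed-forward, consuming one copy of $\ket T$ or $\ket{CCZ}$ (see~\cite{Beverland}).
\end{itemize}

Nullity alone charges three units per Toffoli gate. The next lemma lowers the charge to $\log_2(9/2)\approx2.17$ when the target has constant fidelity. The reason is that the fidelity of the resource states must be raised by measurements, and every measurement that raises it uses up nullity. Other refinements of nullity include a bound for circuits without feed-forward~\cite{Mazumder} and finite-error versions based on a fidelity--nullity tradeoff~\cite{RobustMagic}.

\begin{lemma}[Nullity times fidelity]
\label{lem:nuF}
If an adaptive circuit prepares $\ket\Psi$, then on some branch
\[
\Bigl(\frac92\Bigr)^{\NTof}\Bigl(1+\frac1{\sqrt2}\Bigr)^{N_T}\ge2^{\nu(\Psi)}\mathcal F(\Psi).
\]
\end{lemma}

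\begin{proof}
Put $\mathcal G=2^\nu\mathcal F$ and $\eta=2\cos^2(\pi/8)=1+1/\sqrt2$. Supply $a$ copies of $\ket{CCZ}$ and $b$ copies of $\ket T$ at the start, enough for every branch, and apply all non-Clifford gates by consuming them. The stabilizer input is Clifford-equivalent to a product of states $\ket0$, so initially $\mathcal G=(9/2)^a\eta^b$.

Only Clifford gates and measurements remain, and Clifford gates preserve $\mathcal G$. We show that every measurement of $Z$ on a state $\phi$ has an outcome that does not increase $\mathcal G$.

\medskip\noindent\textbf{Case 1: $Z$ or $-Z$ lies in $\mathcal S(\phi)$.}
The state does not change.

\medskip\noindent\textbf{Case 2: $Z$ anticommutes with some $P\in\mathcal S(\phi)$.}
The new state is $(I\pm Z)\ket\phi/\sqrt2=(P\pm Z)\ket\phi/\sqrt2$. The operator $(P\pm Z)/\sqrt2$ is a Clifford unitary, so $\mathcal G$ does not change.

\medskip\noindent\textbf{Case 3: neither of the above.}
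After either outcome the state is fixed by $\mathcal S(\phi)$ and by $\pm Z$, so $\nu$ falls by at least one. Follow an outcome of probability $p\ge\frac12$, with projector $\Pi$. For a stabilizer state $\sigma$, the vector $\Pi\ket\sigma$ is a multiple of a stabilizer state and has norm at most one. Hence $|\bra\sigma\Pi\ket\phi|^2/p\le2\mathcal F(\phi)$. The fidelity at most doubles, and $\mathcal G$ does not increase.

\medskip
This branch ends in the tensor product of $\ket\Psi$, a basis state and the unused resource states. Therefore
\[
(9/2)^a\eta^b\ge\mathcal G(\Psi)\,(9/2)^{a-\NTof}\eta^{\,b-N_T},
\]
which is the claim.
\end{proof}

\begin{theorem}[Lower bound in any dimension]
\label{thm:robust}
Let $\Lt$ be any operator~\eqref{eq:L}, and let $0\le\varepsilon<\frac18\min_d\omega_d$. Suppose an adaptive circuit implements an $(\alpha,m,\varepsilon)$-block encoding of $\Lt$, with $m$ arbitrary. Put $n_*=n-D-2-\log_2\alpha$. Then on some branch
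\begin{equation}
\NTof\log_2\frac92+N_T\log_2\Bigl(1+\frac1{\sqrt2}\Bigr)\ge2n_* .
\label{eq:robust}
\end{equation}
In particular $C\ge0.921\,n_*$, and a circuit without Toffoli gates has a branch with $N_T\ge2.59\,n_*$.
\end{theorem}

\begin{proof}
We bound the fidelity and the nullity of the state~\eqref{eq:choi}.

\medskip\noindent\textbf{Fidelity:}
Since $\tr\beta_d\le2$ and $N_d\ge8$,
\[
-\frac{\tr\Lt}N=\sum_d\omega_d\,\frac{2N_d-\tr\beta_d}{4N_d}\ge\frac7{16}.
\]
Thus $\alpha|\tr B|/N\ge\frac7{16}-\varepsilon>\frac14$. The overlap of $\ket\Psi$ with the stabilizer state $\ket{0^m}\ket\Phi$ is $\tr B/N$, so
\begin{equation}
\mathcal F(\Psi)\ge\frac1{16\alpha^2}.
\label{eq:fid}
\end{equation}

\medskip\noindent\textbf{Nullity:}
Postselecting the ancillas on $0^m$ leaves the state $\ket B\propto\sum_{i,j}B_{ij}\ket i\ket j$, and $\nu(\Psi)\ge\nu(B)$. We bound $\mathcal S(B)$ through the symmetries of a support, as is done for a spin Hamiltonian in~\cite{MaJovenLiu}.

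The nonzero off-diagonal entries of $\Lt$ are the numbers $\omega_d/4$, and its diagonal entries are at most $-\frac14$. All of these exceed $2\varepsilon$ in modulus. Since $|\Lt_{ij}-\alpha B_{ij}|\le\varepsilon$,
\[
\mathcal E:=\{(i,j):\alpha|B_{ij}|>\varepsilon\}=\{(i,j):\Lt_{ij}\ne0\}.
\]
Let $\zeta X^aZ^b\otimes X^{a'}Z^{b'}$ fix $\ket B$, where $\zeta$ is a phase. Comparing moduli of amplitudes shows that $(i,j)\mapsto(i\oplus a,j\oplus a')$ preserves $\mathcal E$.

The set $\Delta=\{i\oplus j:(i,j)\in\mathcal E\}$ consists of $0$ and the strings $t_{d,w}$ for $1\le w\le n_d$, where $t_{d,w}$ has ones exactly in the $w$ lowest bits of axis $d$. These $n$ strings form a basis of $\mathbb F_2^n$. Translation by $a\oplus a'$ preserves $\Delta$, so $a\oplus a'$ lies in $\Delta$. It cannot be a basis vector, because the sum of two distinct basis vectors is not in $\Delta$. Hence $a=a'$.

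Now fix an axis $d$. Take $w=n_d-1$ if it is periodic and $w=n_d$ otherwise. The pair $(j\oplus t_{d,w},j)$ lies in $\mathcal E$ exactly when the $w$ lowest bits of $j$ on that axis read $01\cdots1$ or $10\cdots0$. Translation by $a$ must preserve this pair of complementary patterns. So the $w$ lowest bits of $a$ on that axis are all equal. This leaves at most $2^{D+\Dp}$ values of $a$.

Finally, suppose $a=0$. Then $\zeta(-1)^{b\cdot i+b'\cdot j}=1$ on $\mathcal E$. The diagonal pairs give $\zeta=1$ and $b=b'$. The other pairs give $b\cdot t_{d,w}=0$ for all $d$ and $w$, so $b=0$. The homomorphism that sends an element of $\mathcal S(B)$ to $a$ is therefore injective, and
\begin{equation}
\nu(\Psi)\ge\nu(B)\ge2n-D-\Dp\ge2n-2D .
\label{eq:null}
\end{equation}

\medskip
Lemma~\ref{lem:nuF}, together with~\eqref{eq:fid} and~\eqref{eq:null}, gives~\eqref{eq:robust}. The two coefficients there are $2.1699\ldots$ and $0.7715\ldots$. The second is less than half the first, so the left-hand side is at most $C\log_2(9/2)$. The numerical statements follow.
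\end{proof}

Fix $D$, the weights, $\alpha\ge1$ and an admissible $\varepsilon>0$. By~\eqref{eq:upper} and Theorem~\ref{thm:robust}, the least cost $C_{\min}$ among encodings with sub-normalization at most $\alpha$ satisfies
\begin{equation}
\frac{2n}{\log_2(9/2)}-O(1)\le C_{\min}\le n+O(1).
\end{equation}
The ratio of the leading constants is $\frac12\log_2(9/2)<1.085$. Nullity alone would give the constant $2/3$ on the left. Some condition on $\varepsilon$ is needed, since an axis whose weight is below $\varepsilon$ can simply be left out.

\subsection{Comparison with existing constructions}

Table~\ref{tab:compare} compares the one-dimensional circuits with those of~\cite{BD}. Part of the drop from $98n+28$ to $4n$ $T$ gates is due to the temporary AND, which is a known tool and needs more workspace. The table therefore compares the two designs under each method of compilation.

The first row follows the accounting of~\cite{BD}, with $3n$ Toffoli gates per shift and $2n+1$ per comparator. The second row uses the same incrementer~\cite{KhattarGidney} in our circuits, on $n$ bits in the periodic case and $n+1$ bits otherwise. It includes two Toffoli equivalents for the ancilla logic. The third row recompiles the circuits of~\cite{BD} gate by gate with temporary ANDs, at $n-1$ per controlled shift and $n+1$ per comparator.

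\begin{table}[h]
\centering
\small
\begin{tabular}{llcccc}
\toprule
Work qubits&Construction&Periodic&Neumann&Dirichlet&Ancillas\\
\midrule
$O(\log^*n)$&Ref.~\cite{BD}&$6n$&$14n+4$&$10n+2$&$2,3,3$\\
&This work&$3n+2$&$3n+5$&$3n+5$&$2,2,2$\\
\midrule
$n+O(1)$&Ref.~\cite{BD}, recompiled&$2n-2$&$6n+2$&$4n$&$2,3,3$\\
&This work&$n-1$&$n$&$n+1$&$2,2,2$\\
\midrule
Unlimited&Lower bound&$n+1-m$&$n+2-m$&$n+3-m$&$m$\\
\bottomrule
\end{tabular}
\caption{Cost $C$ of exact block encodings of the 1D Laplacian on $2^n$ points. All the constructions have $\alpha=1$, while the lower bound holds for every $\alpha$. The periodic circuit of~\cite{BD} is that of~\cite{Sturm}.}
\label{tab:compare}
\end{table}

The last row applies to every exact one-dimensional encoding in our model. No other design, however it is compiled, can reach a smaller value of $C+m$. In $D$ dimensions, the bound $O(n\log D)$ of~\cite{BD} is replaced by at most $4(n+D-1)$ $T$ gates, with the same selector preparation. For Robin conditions, the explicit circuit of~\cite{Ty} encodes its stencil matrix divided by $8$. Ours encodes $K/4$ for all $r_0,r_1\in[-1,1]$ and uses no more Toffoli gates than in the Dirichlet case.

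\section{Conclusion}
\label{sec:conclusion}

We have shown that a Clifford change of coordinates lets one carry chain perform both shifts of the Laplacian stencil and impose the conditions at both ends. The resulting block encodings are exact, have sub-normalization one, and use about one Toffoli gate per system qubit. They also include the Robin conditions proposed as future work in~\cite{BD}. For periodic, Dirichlet and Neumann conditions, the sum of cost and ancilla count is exactly optimal in one dimension and within two of optimal on equally spaced two-dimensional grids. In every fixed dimension, the leading constant is within $8.5\%$ of the best possible at bounded sub-normalization.

Some gaps remain. For $D\ge3$, and for approximate encodings or unrestricted ancilla counts in any dimension, we locate the leading Toffoli constant only between $0.921$ and $1$. If $T$ gates are the only non-Clifford resource, the constant lies between $2.59$ and $4$. Our lower bounds concern the most expensive branch of a finite circuit that always implements the same unitary. They do not cover unbounded repeat-until-success protocols, or randomized approximations of a channel as in~\cite{GKZ}. Finally, Lemmas~\ref{lem:den} and~\ref{lem:nuF} make no reference to the Laplacian, and it would be natural to apply them to higher-order stencils and to grids whose sizes are not powers of two.

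\begin{thebibliography}{99}

\bibitem{LowChuang}
G.~H. Low and I.~L. Chuang.
``Hamiltonian simulation by qubitization''.
Quantum \textbf{3}, 163 (2019).

\bibitem{Gilyen}
A.~Gily\'en, Y.~Su, G.~H. Low, and N.~Wiebe.
``Quantum singular value transformation and beyond: exponential improvements for quantum matrix arithmetics''.
Proceedings of STOC 2019, 193--204.

\bibitem{FABLE}
D.~Camps and R.~Van~Beeumen.
``FABLE: Fast approximate quantum circuits for block-encodings''.
arXiv:2205.00081 (2022).

\bibitem{Camps}
D.~Camps, L.~Lin, R.~Van~Beeumen, and C.~Yang.
``Explicit quantum circuits for block encodings of certain sparse matrices''.
arXiv:2203.10236 (2022).

\bibitem{Sunderhauf}
C.~S\"underhauf, E.~Campbell, and J.~Camps.
``Block-encoding structured matrices for data input in quantum computing''.
Quantum \textbf{8}, 1226 (2024).

\bibitem{Kharazi}
T.~Kharazi, A.~M. Alkadri, J.-P. Liu, K.~K. Mandadapu, and K.~B. Whaley.
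``Explicit block encodings of boundary value problems for many-body elliptic operators''.
arXiv:2407.18347 (2024).

\bibitem{ChildsWiebe}
A.~M. Childs and N.~Wiebe.
``Hamiltonian simulation using linear combinations of unitary operations''.
Quantum Inf. Comput. \textbf{12}, 901--924 (2012).

\bibitem{Ty}
S.~Ty, R.~Vilmart, A.~TahmasebiMoradi, and C.~Mang.
``Double-logarithmic depth block-encodings of simple finite difference method's matrices''.
arXiv:2410.05241 (2024).

\bibitem{Guseynov}
N.~Guseynov, X.~Huang, and N.~Liu.
``Quantum framework for simulating linear PDEs with Robin boundary conditions''.
arXiv:2506.20478 (2025).

\bibitem{Sturm}
A.~Sturm and N.~Schillo.
``Efficient and explicit block encoding of finite difference discretizations of the Laplacian''.
arXiv:2509.02429 (2025).

\bibitem{BD}
A.~Boutot and V.~Dsouza.
``Explicit block encodings of discrete Laplacians with mixed boundary conditions''.
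arXiv:2603.12405 (2026).

\bibitem{DsouzaVQLS}
V.~Dsouza, A.~Singhal, A.~Khan, R.~Lineswala, and A.~Chopra.
``Variational quantum linear solver via block encoding for the Poisson equation''.
arXiv:2608.19655 (2026).

\bibitem{MaTang}
C.~Ma and Z.~Tang.
``Explicit block-encodings for biharmonic boundary-value problems''.
arXiv:2607.22396 (2026).

\bibitem{PoissonToffoli}
``Quantum linear solvers for the Poisson equation: from query counts to Toffoli costs of a physical observable''.
arXiv:2612.34074 (2026).

\bibitem{LiSparse}
T.~Li, F.~Ou, X.~Wang, P.~Yao, P.~Yuan, and S.~Zhang.
``Optimal T counts under sparsity: from QROM to state preparation and block encoding''.
arXiv:2607.28260 (2026).

\bibitem{MaJovenLiu}
J.~Ma, K.~J. Joven, and Y.~Liu.
``Optimal T-count for block encodings of fermionic and spin Hamiltonians''.
arXiv:2609.11153 (2026).

\bibitem{Beverland}
M.~Beverland, E.~Campbell, M.~Howard, and V.~Kliuchnikov.
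``Lower bounds on the non-Clifford resources for quantum computations''.
Quantum Sci. Technol. \textbf{5}, 035009 (2020). arXiv:1904.01124.

\bibitem{GidneyFowler}
C.~Gidney and A.~G. Fowler.
``Efficient magic state factories with a catalyzed $\ket{CCZ}$ to $2\ket{T}$ transformation''.
Quantum \textbf{3}, 135 (2019).

\bibitem{Jones}
C.~Jones.
``Low-overhead constructions for the fault-tolerant Toffoli gate''.
Phys. Rev. A \textbf{87}, 022328 (2013).

\bibitem{Gidney}
C.~Gidney.
``Halving the cost of quantum addition''.
Quantum \textbf{2}, 74 (2018).

\bibitem{Mottonen}
M.~M\"ott\"onen, J.~J. Vartiainen, V.~Bergholm, and M.~M. Salomaa.
``Transformation of quantum states using uniformly controlled rotations''.
Quantum Inf. Comput. \textbf{5}, 467--473 (2005).

\bibitem{Babbush}
R.~Babbush, C.~Gidney, D.~W. Berry, N.~Wiebe, J.~McClean, A.~Paler, A.~Fowler, and H.~Neven.
``Encoding electronic spectra in quantum circuits with linear T complexity''.
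Phys. Rev. X \textbf{8}, 041015 (2018).

\bibitem{RossSelinger}
N.~J. Ross and P.~Selinger.
``Optimal ancilla-free Clifford+T approximation of z-rotations''.
Quantum Inf. Comput. \textbf{16}, 901--953 (2016).

\bibitem{KhattarGidney}
T.~Khattar and C.~Gidney.
``Rise of conditionally clean ancillae for efficient quantum circuit constructions''.
Quantum \textbf{9}, 1752 (2025).

\bibitem{Vandaele}
V.~Vandaele.
``Asymptotically optimal quantum circuits for comparators and incrementers''.
arXiv:2603.12917 (2026).

\bibitem{KalraSinha}
A.~R. Kalra and P.~Sinha.
``Stabilizer ranks, Barnes Wall lattices and magic monotones''.
arXiv:2503.04101 (2025).

\bibitem{Bravyi}
S.~Bravyi, D.~Browne, P.~Calpin, E.~Campbell, D.~Gosset, and M.~Howard.
``Simulation of quantum circuits by low-rank stabilizer decompositions''.
Quantum \textbf{3}, 181 (2019).

\bibitem{Mazumder}
A.~R. Mazumder.
``Exact $T$-counts of CCZ layers from an isotropy bound''.
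arXiv:2610.01024 (2026).

\bibitem{RobustMagic}
``Extensive robust magic cost of controlled-Clifford gates''.
arXiv:2612.16497 (2026).

\bibitem{GKZ}
D.~Gosset, R.~Kothari, and C.~Zhang.
``Multi-qubit Toffoli with exponentially fewer T gates''.
arXiv:2510.07223 (2025).

\end{thebibliography}

\end{document}
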